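# The Higgs Boson Lineshape with a Unitary Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex-pole scheme gives a gauge-invariant Higgs signal by freezing production and decay at the pole. The off-shell scheme used in practice keeps the real virtuality but loses gauge invariance. We construct a signal that has the same pole and residue as the first scheme, keeps the real virtuality, and is gauge independent to all orders. The remaining background is unitary by itself. The ingredients are the form factors and the once-subtracted correlator of $\Phi^\dagger\Phi$. Under stated assumptions on analyticity and power counting, this is the only signal of its kind. Its lineshape is an exactly normalized probability distribution, and radiative corrections to the tail contain logarithms of the virtuality instead of powers. We give the heavy-Higgs lineshape in closed form at next-to-leading order, on and off the resonance, and an exact sum rule for the interference.

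## 1 Introduction

At the end of 2026 off-shell Higgs production is a measured process, analyzed with separate templates for signal, background and interference [1]. The templates are obtained by selecting lowest-order diagrams. Beyond lowest electroweak order this selection depends on the gauge, so the signal needs a definition.

Goria, Passarino and Rosco (GPR) [2] gave one in terms of the complex pole $s_H=\mu_H^2-i\mu_H\gamma_H$. Their CPP-scheme evaluates production and decay at $s_H$. It is gauge invariant, but it requires the second Riemann sheet, and its decay amplitude ignores thresholds at real virtuality. For applications GPR recommend the OFFP-scheme, which evaluates the vertices at the real virtuality $\zeta$ and in general violates gauge invariance. Its numerator is a series in $G_F\zeta$, which forces a cut $\sqrt\zeta<1.5$ TeV. Its area is uncertain by 6–10% for $\mu_H=600$–$800$ GeV, through $\gamma_H$ alone.

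Other approaches solve parts of the problem. The complex-mass scheme treats the complete amplitude and is unitary up to higher orders [3]. Effective theories expand around the pole [4]. The pinch technique [5] and nonlocal Lagrangians [6] make running widths compatible with Ward identities. Nonlinear parametrizations give gauge-independent subsets of diagrams, which need not respect unitarity bounds [7]. Seymour [8] found a lowest-order propagator that imitates the interference with the continuum.

We build on two earlier ideas. The first is to describe the Higgs boson by the gauge-invariant operator $\Phi^\dagger\Phi$ [9]. Its correlator has the usual Higgs pole and has been computed at one loop [10]. The second is that removing the dressed one-particle term from an amplitude leaves a unitary remainder. This goes back to work on non-gauge theories in the 1960s [11] and underlies the two-potential formalism [12].

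Combining the two does not yet define a signal, because the operator is a choice and its correlator contains an arbitrary subtraction constant. We show that both are fixed by requiring a unitary background without spurious states. The resulting scheme has the properties of the CPP and OFFP schemes that are needed in practice, together with unitarity and an exact normalization.

Section 2 introduces the propagation function. Section 3 defines the signal and proves unitarity and uniqueness. Section 4 treats gauge invariance and the complex pole. Section 5 gives the heavy-Higgs results, and Section 6 discusses uncertainties and interference. The one-loop calculation is in Appendix A.

## 2 Propagation

We work in the Standard Model (SM), with $s=P^2>0$ for timelike $P$. Consider

$$
O=\Phi^\dagger\Phi=\tfrac12v^2+vH+Q,\qquad Q=\tfrac12(H^2+\phi_0^2)+\phi^+\phi^- ,
\tag{1}
$$

and its connected correlator

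$$
G(s)=i\int d^4y\,e^{iP\cdot y}\,\langle0|T\,O(y)O(0)|0\rangle_c .
\tag{2}
$$

At tree level $G=v^2/(M^2-s)$, where $M$ is the Higgs mass.

Let $n$ label the states of stable particles with total momentum $P$. Scalar products include the sum over channels and the phase-space integral. The scattering operator on this space is $S=1+iT$. The form factors of $O$ form two vectors,

$$
f_n^{\rm in,out}=\langle n\ {\rm in,out}|O(0)|0\rangle,\qquad
f^{\rm out}=Sf^{\rm in},\qquad
\rho\equiv{\rm Im}\,G=\tfrac12\|f^{\rm in}\|^2=\tfrac12\|f^{\rm out}\|^2 .
\tag{3}
$$

The last two relations follow by inserting complete sets of states. We write $\rho_F$ for the contribution of a final channel $F$.

We make three assumptions.

- **A1.** $S$ is unitary on the states of stable particles [13]. An infrared regulator is understood for photons and gluons.
- **A2.** $G$ has a Källén–Lehmann representation. For $s>0$ its boundary values are continuous and $\rho>0$. For $s\to0$, $\rho=\mathcal O(s^2)$ up to logarithms, as given by the two-photon cut.
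- **A3.** Consider a gauge-invariant scalar operator whose dimension, after use of the equations of motion, is $\Delta$. At large $|s|$ its correlator and spectral function behave as $s^{\Delta-2}$ times a power of a logarithm [14].

These are the usual premises of resummed perturbation theory. They are not known non-perturbatively, and A3 disregards the Landau pole.

Since $O$ has dimension two, one subtraction suffices:

$$
G_0(s)\equiv G(s)-G(0)=\frac s\pi\int_0^\infty\frac{ds'\,\rho(s')}{s'(s'-s)} .
\tag{4}
$$

This function is negative for $s<0$. Off the real axis,

$$
{\rm Im}\,G_0(s)=\frac{{\rm Im}\,s}{\pi}\int_0^\infty\frac{ds'\,\rho(s')}{|s'-s|^2}\neq0 .
\tag{5}
$$

Its only zero on the physical sheet is therefore the simple zero at $s=0$.

On the upper lip of the cut, write $G_0=|G_0|e^{i\delta}$ with $0<\delta<\pi$. Near the origin $G_0\simeq G'(0)s$, so $\delta(0)=0$. At infinity $G_0\simeq C\ln^p(-s)$, and $C<0$ by the sign on the negative axis. Hence $\delta(\infty)=\pi$.

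**Definition.** The Higgs lineshape is

$$
L(s)=\frac{\rho(s)}{\pi\,G'(0)\,s^2}.
\tag{6}
$$

It is positive, and differentiating Eq. (4) at the origin gives $\int_0^\infty L\,ds=1$.

## 3 Production and decay

**Definition.** Signal and background for a process $I\to F$ are

$$
T_S=\frac{|f^{\rm out}\rangle\langle f^{\rm in}|}{G_0},\qquad T_B=T-T_S .
\tag{7}
$$

In terms of the vertices $V^{\rm out}=f^{\rm out}/G_0$ and $V^{\rm in}=(f^{\rm in})^*/G_0$, the signal is $(T_S)_{FI}=V_F^{\rm out}\,G_0\,V_I^{\rm in}$. All momenta are real. We call this the correlator scheme.

The first result covers any signal that factorizes into production, propagation and decay.

**Proposition 1.** *Let $T_S=d\,|u\rangle\langle w|\neq0$. Then $S_B=S-iT_S$ is unitary if and only if $u$ is proportional to $Sw$ and, with the normalization $u=Sw$,*

$$
{\rm Im}\,\frac1d=\tfrac12\|w\|^2 .
\tag{8}
$$

*Proof.* Write $S_B=SU$ with $U=1-id\,|S^\dagger u\rangle\langle w|$. The operator $U$ is the identity on the orthogonal complement of $w$. If it is unitary, it must preserve the line through $w$, which forces $S^\dagger u\propto w$.

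For $u=Sw$, the operator $U$ multiplies $w$ by $1-id\|w\|^2$. This number has unit modulus exactly when ${\rm Im}\,d=-\frac12\|w\|^2|d|^2$, which is Eq. (8). ∎

By Eq. (3), the signal (7) meets both conditions. The eigenvalue of $U$ is $G_0^*/G_0=e^{-2i\delta}$. With $\hat f=f^{\rm in}/\|f^{\rm in}\|$ we obtain

$$
S=S_B\left[1+(e^{2i\delta}-1)\,|\hat f\rangle\langle\hat f|\right].
\tag{9}
$$

Thus the Higgs boson adds the phase $2\delta$ to one direction in channel space, for any width and any virtuality. The norm of $T_S$ is $2\sin\delta$, so the signal never exceeds the unitarity limit.

From $S_Bf^{\rm in}=e^{-2i\delta}f^{\rm out}$ and Eq. (3) we also get

$$
V^{\rm out}=S_B\,(V^{\rm in})^*,\qquad {\rm Im}\,\frac1{G_0}=-\tfrac12\|V^{\rm out}\|^2 .
\tag{10}
$$

The first relation is Watson's theorem for the background. The second determines the running width from the decay vertices.

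### 3.1 Schemes

Let $X$ be any non-trivial Hermitian, local, gauge-invariant scalar operator. Consider the signal $T_S=d(s)\,|f_X^{\rm out}\rangle\langle f_X^{\rm in}|$, subject to three requirements.

**(a) Unitarity.** The background is unitary for every $s>0$.

**(b) Analyticity.** The function $d$ is analytic in the plane cut along $s\ge0$ and real for $s<0$. For $s>0$ it is continuous and nonzero. Up to powers of $\ln(-s)$, it behaves as $s^{-r}$ at the origin and as $s^{-k}$ at infinity, with integers $k$ and $r\le1$.

**(c) One state.** The phase $\delta=-\arg d$ goes from $0$ at $s=0$ to $\pi$ at $s=\infty$.

Requirement (b) excludes tachyons and ghosts, and allows at most a simple pole at the origin. Requirement (c) is Levinson's counting. By Eq. (9), $\pi^{-1}d\delta/ds$ is the density of states added to the background [15], and we require its integral to be one.

**Proposition 2.** *Requirements (a)–(c) hold if and only if $T_S$ is the signal of Eq. (7). In particular, there is no solution with $r\le0$.*

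*Proof.* Section 2 and Proposition 1 show that Eq. (7) is a solution.

Conversely, apply the argument principle to $d$ on a keyhole contour around the cut. By (c) and real analyticity, each lip changes $\arg d$ by $-\pi$. The large circle contributes $-2\pi k$ and the small circle $+2\pi r$. The logarithms contribute nothing in the limit. Since $d$ has no poles inside, its number of zeros is

$$
N_0=r-k-1\ge0 .
\tag{11}
$$

By (a) and Proposition 1, $\rho_X={\rm Im}(1/d)\le1/|d|$. Assumption A3 then gives $\Delta-2\le k$, where $\Delta$ is the dimension of $X$. Therefore

$$
\Delta-2\le k=r-1-N_0\le0 .
$$

The SM has no gauge-invariant scalar operator of dimension one. At dimension two it has only $\Phi^\dagger\Phi$. Hence $X\propto O$ up to an irrelevant constant, and $k=0$, $r=1$, $N_0=0$.

Normalize $X=O$. The function $1/d-G_0$ is analytic in the cut plane and has real, continuous boundary values on the cut. By Schwarz reflection it is analytic for all $s\ne0$. It tends to zero at the origin and grows at most logarithmically, so it vanishes identically by Liouville's theorem. ∎

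The pole at $s=0$ cancels between signal and background and does not affect the integrability of $L$. Equation (11) shows why it cannot be avoided: $r=0$ would require a gauge-invariant Higgs field of dimension one.

If one gives up (b) or (c), other unitary schemes follow from the replacement

$$
G_0\to G_0+c,\qquad c\ \text{real}.
\tag{12}
$$

For $c<0$ the phase starts at $\pi$ and (c) fails.

The choice $c=\mu_H^2G'(0)$ equals $v^2/M^2$ at tree level and reproduces the ordinary $s$-channel Higgs diagram. Proposition 1 and the arguments of Section 4 apply to it as well. It therefore gives a unitary, gauge-independent extension of the OFFP-scheme and of the templates used at 125 GeV.

That extension violates (b). At one loop, $G_0(s)$ falls like $-\ln(-s)/8\pi^2$ as $s\to-\infty$, so $G_0+c$ has a spacelike zero. The resulting tachyon lies outside the physical region and cancels in $T$.

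### 3.2 Production cross-section

For $ij\to F+Y$, where $F$ has invariant mass squared $\zeta$ and $Y$ denotes additional jets, replace $(f_I^{\rm in})^*$ in Eq. (7) by $\langle Y\,{\rm out}|O|ij\,{\rm in}\rangle$. Define

$$
A_{\rm prod}=\frac{\zeta\sqrt{G'(0)}}{G_0(\zeta)}\,\langle Y\,{\rm out}|O(0)|ij\,{\rm in}\rangle .
\tag{13}
$$

Let $\sigma_{\rm prod}(\zeta)$ be the cross-section for producing a scalar of mass $\sqrt\zeta$ with this amplitude. The phase space factorizes as $d\Phi_{F+Y}=(d\zeta/2\pi)\,d\Phi_{P+Y}\,d\Phi_F$, and $\int d\Phi_F|f_F^{\rm out}|^2=2\rho_F$. Hence

$$
\frac{d\sigma_S}{d\zeta}=\sigma_{\rm prod}(\zeta)\,L(\zeta)\,{\rm BR}_F(\zeta),\qquad {\rm BR}_F=\frac{\rho_F}{\rho}.
\tag{14}
$$

This equation is exact, and the branching ratios are non-negative and sum to one.

At lowest electroweak order, $A_{\rm prod}$ is the usual gluon-fusion amplitude for a Higgs boson of mass $\sqrt\zeta$, including all its QCD corrections. Existing QCD calculations can therefore be used unchanged. Proposition 1 concerns the total invariant mass, and we make no unitarity claim for a sub-channel.

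## 4 Gauge invariance and the complex pole

**Proposition 3.** *The following statements hold to all orders.*

1. *$T_S$, $T_B$ and $L$ are ultraviolet finite and independent of the gauge parameters at every virtuality.*
2. *$T_S$ has the pole and residue of the CPP-scheme. The quantities $T_B$, $V$ and $1/G_0$ have no Higgs pole, and their loop expansions contain no resonant denominator.*

*Proof.* We use the standard result that correlators of gauge-invariant local operators, and their matrix elements between physical states, do not depend on the gauge parameters [16].

Couple a source $j$ to $O$. It has dimension two, so the new counterterms are $jO$, $j$ and $j^2$. The first rescales $O$, the second shifts it by a constant, and the third shifts $G$ by a constant. The shifts drop out of $f$ and $G_0$. The scale factor cancels in Eqs. (6) and (7). This proves the first statement.

For the second, classify diagrams according to whether they split when a single Higgs line of momentum $P$ is cut. Let $D=M^2-s-S_{HH}(s)$ be the inverse Dyson-resummed propagator, so that $D(s_H)=0$. Then

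$$
T_{FI}=\frac{\Gamma_F\Gamma_I}{D}+N,\qquad
f_F^{\rm out}=\frac{K\Gamma_F}{D}+W_F,\qquad
G=\frac{K^2}{D}+\Pi ,
\tag{15}
$$

and likewise for $(f_I^{\rm in})^*$. Here $\Gamma$ is the Higgs vertex and $K=v+\dots$ is the $O$–$H$ transition. The terms $N$, $W$ and $\Pi$ collect the diagrams that do not split. Any mixing of $H$ with other fields is included in these functions.

Set $\Pi_0=\Pi-G(0)$ and $E=K^2+D\Pi_0$. Substitution gives

$$
\begin{gathered}
\frac1{G_0}=\frac DE,\qquad V=\frac{K\Gamma+DW}{E},\\
(T_B)_{FI}=N+\frac{\Pi_0\Gamma_F\Gamma_I-K(\Gamma_FW_I+W_F\Gamma_I)-DW_FW_I}{E}.
\end{gathered}
\tag{16}
$$

No $1/D$ remains. At tree level $E=v^2s/M^2$, which does not vanish at the resonance, so these quantities have ordinary loop expansions there.

At the pole $E=K^2\ne0$, and

$$
(T_S)_{FI}=\frac{\Gamma_F(s_H)\,\Gamma_I(s_H)}{D'(s_H)\,(s-s_H)}+\text{regular terms}.
\tag{17}
$$

The pole term is the CPP signal of [2]. The same algebra applies with additional jets. ∎

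Gauge independence holds order by order, so $V$, $1/G_0$ and $T_B$ may each be truncated at any loop order. The only new Feynman rule is the insertion of $Q$. No continuation in $s$ is needed, because the mass can be defined on the real axis by $\delta(M^2)=\pi/2$. We adopt this definition, which is gauge independent to all orders.

For gluons and massless fermions, $W=0$ at lowest order. Equation (16) then gives

$$
T_S=\frac{M^2}{s}\,\frac{\Gamma_F\Gamma_I}{M^2-s},\qquad T_B=N-\frac{\Gamma_F\Gamma_I}{s}.
\tag{18}
$$

The signal is Seymour's improved $s$-channel approximation [8]. The background contains a massless Higgs exchange, as in the null hypothesis of Baur and Glover [17]. Proposition 2 therefore selects these lowest-order prescriptions and supplies their extension to all orders.

The cancellation of the gauge parameter can be seen explicitly at one loop (compare [10]). GPR find the unphysical term $-(s^2-M^4)\beta_\xi/(16\pi v^2)$ in ${\rm Im}\,S_{HH}$, where $\beta_\xi^2=1-4\xi M_W^2/s$. The $\phi^+\phi^-$ cuts of $K$ and $\Pi$ are $-M^2\beta_\xi/(16\pi v)$ and $\beta_\xi/16\pi$. The three contributions to $\rho$ sum to

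$$
\frac{\beta_\xi}{16\pi}\left[-\frac{s+M^2}{s-M^2}+\frac{2M^2}{s-M^2}+1\right]=0 .
\tag{19}
$$

The one-loop propagation function of the full SM follows from Eq. (10). Write $s/G_0\propto M^2-s-\hat\Sigma(s)$. Then

$$
{\rm Im}\,\hat\Sigma=\frac{M^2}{s}\left[\sqrt s\,\Gamma_{\rm LO}(s)+\theta(s-4M^2)\,\frac{\beta\,(s+2M^2)^2}{32\pi v^2}\right],
\qquad \beta^2=1-\frac{4M^2}{s}.
\tag{20}
$$

Here $\Gamma_{\rm LO}(s)$ is the tree-level width of a Higgs boson of mass $\sqrt s$ into $f\bar f$, $WW$ and $ZZ$. The real part follows from a twice-subtracted dispersion relation, whose constants are absorbed by the mass and the normalization of $O$.

## 5 Results for a heavy Higgs boson

We now use the Higgs–Goldstone model, as GPR do in their error estimate. The three Goldstone bosons $\pi^a$ represent the longitudinal vector bosons. Higher-order resonant amplitudes in this model were studied in [18]. Here we compute the signal (7) and its lineshape. Define

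$$
x=\frac s{M^2},\qquad \epsilon=\frac{M^2}{16\pi^2v^2},\qquad v^{-2}=\sqrt2\,G_F,\qquad \hat\gamma=\frac{3\pi}{2}\epsilon .
\tag{21}
$$

The expansion parameter of GPR is $g_H=4\epsilon$.

Write $G_0=\mathcal N x/\mathcal D$ and $V_{\pi^a\pi^b}=-\delta_{ab}M\Omega/(v\sqrt{\mathcal N})$, where $\mathcal N$ is a normalization that drops out. The signal for $\pi^a\pi^b\to\pi^c\pi^d$ and the vector-boson lineshape $L_{VV}=L\,{\rm BR}_{VV}$ are

$$
T_S=\delta_{ab}\delta_{cd}\,\frac{M^2}{v^2}\,\frac{x\,\Omega^2}{\mathcal D},\qquad
L_{VV}=\frac{3\epsilon}{2M^2}\,\mathcal D(0)\,\frac{|\Omega|^2}{|\mathcal D|^2}.
\tag{22}
$$

At next-to-leading order, $\Omega=1+\epsilon\,\omega$ and

$$
\mathcal D=1-x+\epsilon\,{\rm Re}\,\mathcal D_1
-i\left[\hat\gamma\,x\,|\Omega|^2+\theta(x-4)\,\pi\epsilon\,\beta\,\frac{(2+x)^2}{2x}\right].
\tag{23}
$$

Appendix A gives, with $a=12-\frac32\sqrt3\,\pi$,

$$
\begin{aligned}
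\mathcal D_1&=a-3x-\frac{(2+x)^2}{2x}\,J+\frac32\,x\ln(-x),\\
\omega&=\frac a2-\frac94+\ln(-x)+c_2+\frac{(2+x)\,c_1-2}{x},
\end{aligned}
\tag{24}
$$

where, with $x\to x+i0$,

$$
\begin{gathered}
J=2-2\sqrt{\frac{4-x}{x}}\,\arcsin\frac{\sqrt x}{2},\qquad
c_1=\frac4x\arcsin^2\frac{\sqrt x}{2},\\
c_2=-\frac{{\rm Li}_2(-x)+\ln(-x)\ln(1+x)}{x}.
\end{gathered}
\tag{25}
$$

The factor $|\Omega|^2$ in Eq. (23) comes from Eq. (10). It supplies the two-loop absorptive part needed at the peak.

The omitted two-loop real part vanishes at $x=1$ by the definition of $M$. The omitted $H\pi\pi$ cut also vanishes there, since it opens with three-body phase space. The error in $\mathcal D$ is thus $\mathcal O(\epsilon^2|1-x|)+\mathcal O(\epsilon^3)$, while $|\mathcal D|\gtrsim|1-x|+\epsilon$. Equation (22) therefore has relative error $\mathcal O(\epsilon^2)$ both on and off the resonance. The neighborhood of $x=4$ is excluded, because the width of the internal Higgs lines matters there.

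We have three analytic checks.

**The pole.** Solving $\mathcal D=0$ to second order gives $s_H/M^2=1-\hat\gamma^2-i\hat\gamma(1+\delta_H)$, with

$$
\delta_H=\epsilon\,{\rm Re}\left[\mathcal D_1'(1)+2\omega(1)\right]
=\epsilon\left(\frac{19}2-3\sqrt3\,\pi+\frac{5\pi^2}{6}\right)=0.3501\,g_H .
\tag{26}
$$

This is the known width correction [19], used by GPR. To this order $M$ equals their Bar-scheme mass.

**Watson's theorem.** For $x<4$,

$$
\epsilon\,{\rm Im}\,\omega=b(x),\qquad b(x)\equiv-\pi\epsilon\left[1-\frac{\ln(1+x)}{x}\right].
\tag{27}
$$

This is the isoscalar $s$-wave of the $t$- and $u$-channel exchanges [8], which form the tree-level background. It agrees with Eq. (10).

**The area.** Separate integration of the two channels (Appendix A) gives

$$
\int L_{VV}\,ds=1-\kappa\epsilon,\qquad \int L_{HH}\,ds=\kappa\epsilon,\qquad \kappa=3\sqrt3\,\pi-\frac{97}{6},
\tag{28}
$$

up to $\mathcal O(\epsilon^2)$. The sum is one, as required.

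The same model shows that the CPP background is not unitary. At first order the isoscalar $s$-wave is $t=\hat\gamma/(1-x)+y(x)$, with $y=b-\hat\gamma$. For $x<4$, elastic unitarity gives ${\rm Im}\,t=t^2$ at second order.

The CPP signal is $R/(s_H/M^2-x)$ with $R=\hat\gamma+\mathcal O(\epsilon^2)$. Its imaginary part at second order is $\hat\gamma^2/(1-x)^2+{\rm Im}\,R/(1-x)$. Regularity of the remainder at $x=1$ fixes ${\rm Im}\,R=2\hat\gamma\,y(1)$. The CPP background therefore obeys

$$
{\rm Im}\,t_B-|t_B|^2=2\hat\gamma\,\frac{b(x)-b(1)}{1-x}+\mathcal O(\epsilon^3)\ne0 .
\tag{29}
$$

In the correlator scheme this difference vanishes.

## 6 Residual theoretical uncertainty

GPR identify two sources of uncertainty in the lineshape.

The first is the variation of $\gamma_H$ in the denominator at fixed numerator. It changes the area linearly and produces their 6–10% error. In the correlator scheme, Eq. (10) ties the numerator to the denominator, and the area is exactly one. Higher orders can only redistribute weight among virtualities and channels. By Eq. (14), a change in $L$ affects the inclusive rate only through the $\zeta$ dependence of $\sigma_{\rm prod}$.

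The second is the series in $G_F\zeta$ for the off-shell width. Its 95% uncertainty reaches 58% at 1.5 TeV and 165% at 2 TeV [2]. In the correlator scheme, power counting gives $\rho=\mathcal O(\ln^p s)$ at every loop order, so no powers of $G_Fs$ occur. For example, Eqs. (22)–(25) give

$$
L_{VV}\simeq\frac{3\epsilon M^2}{2s^2}\left[1+\epsilon\left(6\ln\frac s{M^2}+\frac{67}{6}-3\sqrt3\,\pi\right)\right],\qquad s\gg M^2 .
\tag{30}
$$

The powers have not been moved into the background. At tree level $G_0\to-v^2/M^2$, a nonzero constant, so dividing by $G_0$ in Eq. (7) introduces only logarithms. The expansion is controlled by $\epsilon\ln(s/M^2)$, and the reason for the 1.5 TeV cut disappears.

These statements concern a signal that differs from the OFFP one off the peak, by the factor $M^2/s$ in Eq. (18). It must be combined with its own background.

### 6.1 Interference

Equation (10) and the unitarity of $S_B$ imply

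$$
\left(T_B^\dagger V^{\rm out}\right)_I=-i\left[V_I^{\rm out}-(V_I^{\rm in})^*\right].
\tag{31}
$$

Multiply by $G_0V_I^{\rm in}$ and take twice the real part. The interference summed over all final states is

$$
2\,{\rm Im}\left[\left(V_I^{\rm out}V_I^{\rm in}-|V_I^{\rm in}|^2\right)G_0\right].
$$

In the same normalization the summed signal is $2\rho\,|V_I^{\rm in}|^2$. If time reversal holds, phases can be chosen so that $V_I^{\rm out}=V_I^{\rm in}=|V_I|e^{i\varphi}$. Then

$$
\frac{\sigma_{\rm int}}{\sigma_S}=\frac{2\sin\varphi\,\cos(\delta+\varphi)}{\sin\delta}.
\tag{32}
$$

The inclusive interference is thus fixed to all orders by two gauge-independent phases. For gluon fusion at lowest order, $\varphi$ is the phase of the quark triangle, and Eq. (32) describes the familiar interference in $gg\to t\bar t$ [20]. Beyond that order the sum includes elastic gluon scattering and must be taken with the regulator of A1.

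## 7 Conclusions

Equation (7) defines a Higgs signal with the pole and residue of the complex-pole scheme and the full dependence on real virtuality. It is gauge independent to all orders, its background is unitary, and its lineshape has unit area. Under A1–A3 it is the only local, factorized signal satisfying requirements (a)–(c). Equation (12) gives the corresponding extension of the conventional templates, at the cost of a spacelike pole that cancels in the sum.

We have computed the heavy-Higgs lineshape at next-to-leading order. We have not computed hadronic cross-sections or the two-loop electroweak correction to the gluon vertex. That correction is the remaining input to Eq. (14) at this order, and Eq. (13) defines it in a gauge-independent way.

## A Appendix: the one-loop calculation

Take the potential $m^2(\phi^2-v_0^2)^2/8v_0^2$, with $\phi=(v_0+H,\pi^a)$ and $O=\phi^2/2$. A counterterm proportional to $\phi^2-v_0^2$ removes the tadpole. In dimensional regularization it also cancels the Goldstone mass and the seagull diagrams of the Higgs self-energy.

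The vertices, with the sign of $T$, are

$$
\begin{aligned}
HHH&:\ -3m^2/v_0, & H\pi^a\pi^b&:\ -\delta_{ab}\,m^2/v_0,\\
HH\pi^a\pi^b&:\ -\delta_{ab}\,m^2/v_0^2, & \pi^a\pi^b\pi^c\pi^d&:\ -(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,m^2/v_0^2 .
\end{aligned}
$$

In units of $1/16\pi^2$, the $HH$ and $\pi\pi$ bubbles are

$$
b_H=u+J,\qquad b_\pi=u+\ell,\qquad J=-\int_0^1dt\,\ln[1-xt(1-t)],\qquad \ell=2-\ln(-x),
$$

where $u$ contains the ultraviolet pole. The $H\pi$ bubble at zero momentum is $u+1$, with slope $1/2m^2$. Hence the Goldstone wave-function constant is $Z_\pi=1-\epsilon/2$, and $v^2=v_0^2/Z_\pi$.

The two triangles, in units of $1/(16\pi^2m^2)$, are

$$
c_1=\int\frac{d\alpha_1d\alpha_2}{\alpha_1+\alpha_2-\alpha_1\alpha_2x},\qquad
c_2=\int\frac{d\alpha_1d\alpha_2}{1-\alpha_1-\alpha_2-\alpha_1\alpha_2x},
$$

over $\alpha_i\ge0$, $\alpha_1+\alpha_2\le1$. The first has an $HH$ cut with $\pi$ exchange, and the second has a $\pi\pi$ cut with $H$ exchange. Their closed forms are in Eq. (25).

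With $x_0=s/m^2$, the functions in Eq. (15) are

$$
\begin{aligned}
D&=m^2\left[1-x_0-\tfrac\epsilon2(9b_H+3b_\pi)\right],\\
K&=v_0\left[1-\tfrac{3\epsilon}2(b_H+b_\pi)\right],\\
\Pi&=\frac{v_0^2}{m^2}\,\frac\epsilon2\,(b_H+3b_\pi),\\
\Gamma&=-Z_\pi\frac{m^2}{v_0}\left\{1-\epsilon\left[\tfrac32b_H+\tfrac52b_\pi+2(u+1)-3c_1-c_2\right]\right\},\\
W&=Z_\pi\left\{1-\epsilon\left[\tfrac12b_H+\tfrac52b_\pi-c_1-c_2\right]\right\}.
\end{aligned}
\tag{33}
$$

The term $2(u+1)$ comes from the two diagrams with an $H\pi$ bubble at the momentum of an external Goldstone boson.

The infrared logarithm cancels in $G(0)=(v_0^2/m^2)(1+2\epsilon u)$. We then find

$$
\begin{aligned}
E&=v_0^2\left\{x_0+\epsilon\left[\tfrac12(4-x)J-\tfrac32x\ell\right]\right\},\\
K\Gamma+DW&=-Z_\pi m^2\left\{x_0+\epsilon\left[\tfrac12(4-x)J-\tfrac52x\ell-3xu-2+(2+x)c_1+xc_2\right]\right\}.
\end{aligned}
\tag{34}
$$

The second line vanishes at $s=0$, as required by the soft-Goldstone theorem. Equation (16) gives

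$$
\begin{aligned}
\frac1{G_0}&=\frac{m^2}{v_0^2}\left\{\frac{m^2(1-6\epsilon u)}{s}-1-\epsilon\left[\frac{(2+x)^2}{2x^2}J+\frac32\ell\right]\right\},\\
V&=-Z_\pi\frac{m^2}{v_0^2}\left\{1+\epsilon\left[-3u-\ell+c_2+\frac{(2+x)c_1-2}{x}\right]\right\}.
\end{aligned}
\tag{35}
$$

The condition ${\rm Re}(1/G_0)=0$ at $s=M^2$ yields

$$
m^2(1-6\epsilon u)=M^2(1+\epsilon a),\qquad a=\tfrac92J(1)+3 .
$$

With $\mathcal N=v_0^2/m^2$, the pole $u$ cancels in both $\mathcal D$ and $\Omega$, and Eq. (24) follows.

For the checks we need

$$
J(1)=2-\frac\pi{\sqrt3},\quad J'(1)=\frac{2\pi}{3\sqrt3}-1,\quad J'(0)=\frac16,\quad
c_1(1)=\frac{\pi^2}9,\quad {\rm Re}\,c_2(1)=\frac{\pi^2}{12}.
$$

These give

$$
\mathcal D_1(0)=\tfrac{35}3-\tfrac32\sqrt3\,\pi,\quad
{\rm Re}\,\mathcal D_1'(1)=6-\tfrac32\sqrt3\,\pi,\quad
2\,{\rm Re}\,\omega(1)=\tfrac72-\tfrac32\sqrt3\,\pi+\tfrac56\pi^2 ,
$$

and hence Eq. (26).

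In the area of $L_{VV}$, the peak contributes $\mathcal D(0)/|{\rm Re}\,\mathcal D'(1)|$. The tails contribute $\frac32\epsilon$ times the finite part of $\int_0^\infty dx/(1-x)^2$, which is $-1$. The total is

$$
1+\epsilon\left[\mathcal D_1(0)+{\rm Re}\,\mathcal D_1'(1)-\tfrac32\right]=1-\kappa\epsilon .
$$

For the $HH$ channel, use partial fractions and $J(x)=x\int_4^\infty dx'\,\beta(x')/[x'(x'-x)]$:

$$
\int L_{HH}\,ds=\epsilon\int_4^\infty dx\,\frac{\beta\,(2+x)^2}{2x^2(x-1)^2}
=\frac\epsilon2\left[4J'(0)+9J'(1)-12J(1)\right]=\kappa\epsilon .
$$
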